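\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Closest-Pair Queries for Disk Ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study range closest-pair searching for a set $P$ of $n$ points in the plane and
circular query ranges. We give a data structure of size $O(n\log n)$ that finds an exact
closest pair of $P\cap D$ in $O(\log^2 n)$ time for a query disk $D$ of arbitrary center
and radius. To our knowledge, all earlier exact structures of near-linear size need
$n^{\Omega(1)}$ query time unless the radius is fixed in advance.
\end{abstract}

\section{Introduction}
A range searching structure stores a point set $P$ and answers questions about the part
of $P$ that lies in a query range. For reporting, counting and emptiness questions, one
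can split the range into canonical pieces, answer the question for each piece, and combine
the answers. This principle underlies most of the structures in the area~\cite{AE99}.

It does not apply to questions about pairs of points. The basic example is the
\emph{range closest-pair} problem, which asks for two points in the range at minimum
distance. The two points may fall in different pieces, so the answers for the pieces do
not determine the answer for the range. The problem arose in spatial databases~\cite{SZS03},
and it can be provably harder than emptiness under standard conjectures~\cite{CRX20}.

In this paper the ranges are disks. We want to preprocess a set $P$ of $n$ points in the
plane so that a closest pair of $P\cap D$ can be found for any query disk $D$. Emptiness
of $P\cap D$ can be decided in logarithmic time with a Voronoi diagram. The question is
whether closest-pair queries also admit near-linear space and polylogarithmic query time.

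\subsection{Previous Work}
Polylogarithmic query time is known for several kinds of planar ranges. For axis-parallel
rectangles it was obtained by Sharathkumar and Gupta~\cite{SG07} and by Gupta et
al.~\cite{GJKS14}. Xue et al.~\cite{XLRJ22} improved the bounds to $O(n\log^2 n)$ space and
$O(\log^2 n)$ query time, and Bae and Smid~\cite{BS19} studied fat rectangles. For
half-planes, Xue et al.~\cite{XLRJ22} achieved $O(n)$ space and $O(\log n)$ query time,
improving on Abam et al.~\cite{ACFS13}.

Three results concern disks. Xue et al.~\cite{XLRJ20} considered the translates of a
fixed smooth convex body and obtained $O(n\log n)$ space and $O(\log^2 n)$ query time. This
covers disks whose common radius is known during preprocessing. Xue, Li and
Janardan~\cite{XLJ20} allowed arbitrary disks but relaxed the problem, so that the reported
points may lie slightly outside the query range. Chan, Rahul and Xue~\cite{CRX20} gave
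exact structures of near-linear size for simplices, halfspaces and balls in every fixed
dimension. For disks in the plane their query time is a polynomial in $n$, and we are not
aware of a better bound.

Much of this work rests on \emph{candidate pairs}, that is, pairs that are the answer to
some query. One proves that there are few of them and stores them all. This approach fails
for arbitrary disks, because every pair of $P$ can be a candidate
(Lemma~\ref{lem:quadratic}).

\subsection{Our Results}
We answer the question in the affirmative. For a set $P$ of $n$ points in the plane, we
prove the following.
\begin{itemize}
\item There is a data structure of size $O(n\log n)$ that returns a closest pair of
$P\cap D$ in
\[O(\log^2 n)\]
worst-case time for any disk $D$ given as a query.
\end{itemize}
This lowers the query time of~\cite{CRX20} for disks from polynomial to polylogarithmic,
and it matches the bounds of~\cite{XLRJ20} without fixing the radius. The bounds do not
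depend on the spread of $P$, and no general position assumption is made. The structure can
be built in polynomial time, which we have not tried to optimize.

\medskip
Our starting point is an idea that Oh and Ahn~\cite{OA18} used for clustering the points
in a query box. They examine the box on a quadtree grid whose side length matches the
scale of the answer. Most cells of this grid see only a simple part of the box and are
handled with information stored at the cell. For instance, a cell that crosses a single
facet can be tested for emptiness with its extreme points. Only the few cells that contain
a corner need a full range query.

A disk has no corners, and the point that it cuts from a cell may be any vertex of the
convex hull of the points in that cell. Our main tool shows that disks nevertheless behave
like boxes below the scale of their closest pair. Given $m$ cells of a grid, we choose
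$6m$ \emph{representatives} among their points. Every disk with at most one point in each
cell then contains at most $18$ points that are not representatives. These exceptional
points play the role of the corners, and they can be found by range reporting.

A second tool is a binary search on the levels of the quadtree. At every step we replace
the cells that still matter by their representatives, and the query sets aside $O(1)$
exceptional points. The sets on which we search therefore shrink with the range of
levels, which removes the dependence on the spread. This recursion is similar in spirit to
the contraction method of Eppstein~\cite{E94} for offline minimum spanning trees. Each step
of the search uses a variant of the cluster Voronoi diagram of Edelsbrunner, Guibas and
Sharir~\cite{EGS89}.

\section{Preliminaries}
Let $P$ be a set of $n\ge 2$ distinct points, scaled to lie in $[0,1)^2$. We write $d(p,q)$
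for the Euclidean distance. All disks are closed. We work on a real RAM with the usual
constant-time operations on quadtree cells~\cite{H11}.

We use two standard structures. A polygonal subdivision of the plane with $N$ edges
supports point location in $O(\log N)$ time with $O(N)$ space~\cite{K83}. In particular,
nearest neighbor queries on $N$ points have these bounds. Also, $N$ points can be stored in
$O(N)$ space so that the $k$ points in a query disk are reported in $O(\log N+k)$ time.
This follows from the halfspace reporting structure of Afshani and Chan~\cite{AC09} by
lifting.

\subsection{Shifted Quadtrees}
We use three quadtrees $\mathcal T_0,\mathcal T_1,\mathcal T_2$. For an integer $\ell$, the
cells of \emph{level} $\ell$ in $\mathcal T_j$ are the half-open squares of side $2^\ell$
with corners in $(-j/3,-j/3)+2^\ell\mathbb Z^2$. Each cell has four children one level
below.

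A cell is \emph{branching} if at least two of its children contain points of $P$. Each
quadtree has at most $n-1$ branching cells, and the smallest cell containing two given
points of $P$ is branching. If a cell $\tau$ contains at least two points of $P$, its
\emph{compressed cell} is the smallest cell containing $P\cap\tau$, which is branching.

\begin{lemma}[\cite{H11}]\label{lem:cell}
With $O(n)$ space, we can decide in $O(\log n)$ time whether a given cell contains zero,
one, or more points of $P$. In the second case we obtain the point, and in the third case
the compressed cell.
\end{lemma}

The next lemma is the planar case of a shifting lemma of Chan~\cite{C98}.

\begin{lemma}\label{lem:shift}
For any distinct $p,q\in P$, one of the three quadtrees has a cell of side at most
$6d(p,q)$ that contains $p$ and $q$.
\end{lemma}
\begin{proof}
Choose $\ell$ with $3d(p,q)<2^\ell\le 6d(p,q)$. If $\ell\ge1$, one cell of level $\ell$
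contains $[0,1)^2$. Otherwise $2^{-\ell}$ is an integer not divisible by $3$. Then the
vertical grid lines of level $\ell$ lie at multiples of $2^\ell/3$, and each multiple
belongs to exactly one quadtree. At most one of these lines separates $p$ from $q$, and
the same holds for horizontal lines. Thus some quadtree does not separate $p$ from $q$ at
level $\ell$.
\end{proof}

\subsection{Candidate Pairs}
The following example is not needed for our data structure. It explains why we cannot
store all possible answers. A related obstruction for local spanners of disks was found
by Ashur and Har-Peled~\cite{AH}.

\begin{lemma}\label{lem:quadratic}
For every $n$, there is a set of $n$ points in which every pair is the unique closest pair
in some disk.
\end{lemma}
\begin{proof}
Let $x_k=2^k$ and $p_k=(x_k,\varepsilon x_k^3)$ for $1\le k\le n$, where $\varepsilon>0$ is
small. For $i<j$, write $(x-x_i)^2(x-x_j)=x^3-\alpha x^2-\beta x-\gamma$. Since
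$\alpha>0$, the inequality
$y\ge\varepsilon(\alpha(x^2+y^2)+\beta x+\gamma-1/2)$ defines a disk. It contains $p_k$ if
and only if
\[(x_k-x_i)^2(x_k-x_j)+1/2\ge\alpha\varepsilon^2x_k^6.\]
The product on the left is an integer. So for small $\varepsilon$ the disk contains exactly
$p_i,p_j,p_{j+1},\dots,p_n$. Among these points, $x_j-x_i$ is the unique smallest
difference of $x$-coordinates, and distances tend to these differences as
$\varepsilon\to0$.
\end{proof}

\section{Data Structures for Disks on a Grid}
Throughout this section, $X$ is a finite point set and a grid of half-open squares is
fixed. A disk is \emph{sparse} for $X$ if it contains at most one point of $X$ in each
cell. We first describe what sparse disks can contain, and then show how to test whether
a disk is sparse.

\subsection{Representatives}
Divide the cells into nine \emph{classes} according to their row and column indices modulo
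$3$. If the side length is $h$, distinct cells of one class are at distance at least $2h$,
which exceeds their diameter.

\begin{lemma}\label{lem:cover}
Suppose that $X$ lies in $m$ cells of one class. Then the union of any $r$ sparse disks
contains at most $2(m+r)$ points of $X$.
\end{lemma}
\begin{proof}
Let the disks be $D_1,\dots,D_r$, with centers $c_i$ and radii $\rho_i$, and put
$w_i(y)=d(y,c_i)-\rho_i$. Call a point of $X$ \emph{covered} if it lies in the union. Assign
each covered point $s$ to the disk $D_i$ for which $(w_i(s),i)$ is lexicographically
smallest. This disk contains $s$.

Form a bipartite graph on the $r$ disks and the $m$ cells. For each covered point, add an
edge between its disk and its cell. The graph is simple because the disks are sparse. It
suffices to show that it is planar, since it then has at most $2(m+r)$ edges.

Place the vertex of $D_i$ at $c_i$. Place the vertex of a cell at one of its covered
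points, ignoring cells that have none. If $s$ is assigned to $D_i$, draw its edge as the
\emph{spoke} $c_is$ followed by the \emph{link} from $s$ to the vertex of its cell. We claim
that edges without a common vertex are disjoint.

First, spokes of different disks are disjoint. Suppose that $z$ lies on a spoke $c_is$ and
on a spoke of $D_j$ with $j\ne i$. By symmetry we may assume $(w_j(z),j)<(w_i(z),i)$. We
have
\[w_i(s)=w_i(z)+d(z,s)\quad\text{and}\quad w_j(s)\le w_j(z)+d(z,s).\]
Hence $(w_j(s),j)<(w_i(s),i)$, contrary to the assignment of $s$.

Second, each link lies in its own cell, so links of different cells are disjoint.

Finally, suppose that a spoke $c_is$ meets a link of a cell $\tau$ with $s\notin\tau$, at a
point $z$. If the link is a single point, then it lies on the spoke of its own edge, and
the first case applies. Otherwise $\tau$ contains two points of $X$. Since $z$ lies on
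$c_is$ and $s\in D_i$, the disk with center $z$ and radius $d(z,s)$ is contained in $D_i$.
Its radius is at least $2h$, so it contains $\tau$. This is impossible because $D_i$ is
sparse, and the claim follows.

A small perturbation gives a drawing in general position in which independent edges are
still disjoint. By the Hanani--Tutte theorem~\cite{T70}, a graph is planar if it has a
drawing in which any two independent edges cross an even number of times. Thus our graph
is planar.
\end{proof}

\begin{lemma}\label{lem:rep}
Suppose that $X$ occupies $m$ cells. There is a set $R\subseteq X$ with $|R|\le6m$ such that
every disk that is sparse for $X$ contains at most $18$ points of $X\setminus R$.
\end{lemma}
\begin{proof}
We treat each class separately. Let $X'$ be the part of $X$ in one class, and suppose that
it occupies $m'$ cells. Start with $R'=\emptyset$. As long as some disk is sparse for $X'$
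and contains at least three points of $X'\setminus R'$, add all points of $X'$ in that disk
to $R'$.

After $r$ steps, Lemma~\ref{lem:cover} gives $3r\le|R'|\le2(m'+r)$. Hence $r\le2m'$ and
$|R'|\le6m'$. When the process stops, every disk that is sparse for $X'$ contains at most
two points of $X'\setminus R'$. Let $R$ be the union of the nine sets $R'$.
\end{proof}

We also need a version that bounds the number of representatives in every cell.

\begin{lemma}\label{lem:rep2}
Suppose that $X$ occupies $m\ge1$ cells. There is a set $R\subseteq X$ with at most $12$
points in each cell such that every disk that is sparse for $X$ contains at most
$18(\log_2m+1)$ points of $X\setminus R$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:rep}. Fewer than half of the cells receive more than $12$
representatives. Keep the representatives of the other cells, and repeat from scratch on
the points of the remaining cells. There are at most $\log_2m+1$ rounds. A sparse disk
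contains at most $18$ non-representatives in the cells completed in any one round.
\end{proof}

Both sets can be computed in polynomial time, since disks cut only $O(|X|^3)$ distinct
subsets from $X$.

\subsection{Data Structure for Testing Sparseness}
The next lemma adapts the linear bound on the cluster, or Hausdorff, Voronoi
diagram~\cite{EGS89,PL04} to the second nearest point of each cluster. We give a full proof.

\begin{lemma}\label{lem:test}
Let $A_1,\dots,A_m$ be sets with pairwise disjoint convex hulls and $N$ points in total.
There is a data structure of size $O(N)$ that decides in $O(\log N)$ time whether a query
disk contains two points of the same set.
\end{lemma}
\begin{proof}
Call a pair of distinct points from the same set a \emph{twin}. We may assume that a twin
exists. Let $f(x)$ be the minimum of $\max\{d(x,p),d(x,q)\}$ over all twins $\{p,q\}$. The
disk with center $x$ and radius $\rho$ contains a twin if and only if $f(x)\le\rho$. So it
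suffices to evaluate $f$.

For an ordered twin $(p,q)$, let $U$ be the set of points $x$ such that the disk with
center $x$ passing through $p$ contains no twin other than $\{p,q\}$. This set is open. Let
$V(p,q)$ be the part of $U$ that is strictly closer to $q$ than to $p$, and let $J$ be the
part of $U$ on the bisector of $p$ and $q$. The regions $V(p,q)$ are open and pairwise
disjoint, and $f(x)=d(x,p)$ on the closure of $V(p,q)$.

\emph{The set $J$ is convex.} Let $y$ lie between two points $y_1,y_2\in J$, and let
$B,B_1,B_2$ be the disks through $p$ and $q$ with these centers. On one closed side of the
line $pq$, the disk $B$ is contained in $B_1$. On the other closed side it is contained in
$B_2$. Suppose that $B$ contains a twin $\{u,w\}\ne\{p,q\}$. If this twin comes from the set
of $p$ and $q$, then a third point of that set lies in $B_1$ or $B_2$ and forms a twin with
$p$, a contradiction. Otherwise, since neither $B_1$ nor $B_2$ contains both $u$ and $w$,
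they lie on opposite sides of the line $pq$. The segment $uw$ then meets this line inside
$B$, that is, on the segment $pq$. This contradicts the disjointness of the convex hulls.

\emph{The region $V(p,q)$ is connected.} Move a point $x\in V(p,q)$ straight toward $p$.
The disk centered at $x$ through $p$ shrinks inside itself, so $x$ stays in $V(p,q)$ until
it reaches a point of $J$. For two such end points, the segment between them lies in $J$ and
has a convex neighborhood inside $U$. The part of this neighborhood that is closer to $q$
than to $p$ lies in $V(p,q)$ and joins the two paths.

If $V(p,q)$ is nonempty, then so is $J$. In that case some disk through $p$ and $q$ contains
no other point of their set, so $pq$ is a Delaunay edge of that set. Hence at most $6N$
regions are nonempty.

Now consider the arrangement of the bisectors of all pairs of the $N$ points. In each
two-dimensional face, the distances to the points are distinct and have a fixed order. So
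the face lies in exactly one region $V(p,q)$, and we label it $(p,q)$. Delete every edge
that has the same label on both sides. Since the regions are open and connected, the
resulting subdivision has one face for each nonempty region.

Consider an edge between faces labeled $(p,q)$ and $(p',q')$. If $p=p'$, then crossing the
edge changes the order of $p$ and $q$ as well as the order of $p$ and $q'$. The edge would
lie on the bisectors of both pairs, which forces $q=q'$. Thus $p\ne p'$, and the edge lies onthe bisector of $p$ and $p'$ by the continuity of $f$. It follows that the two edges at a
vertex of degree two are collinear, and we merge them. All remaining vertices have degree
at least three, so the subdivision has $O(N)$ edges by Euler's formula. One point location
query evaluates $f$.
\end{proof}

\begin{lemma}\label{lem:segments}
A set of $m$ pairwise disjoint segments can be stored in $O(m\log m)$ space so that a
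shortest segment contained in a query disk, if there is one, is found in $O(\log^2m)$ time.
\end{lemma}
\begin{proof}
Build a balanced tree on the segments in order of length. At every node, store the
structure of Lemma~\ref{lem:test} for the endpoint pairs of the segments below it. If the
disk contains a segment, descend from the root, going left whenever it contains a segment
of the left subtree.
\end{proof}

\section{Disk Closest-Pair Queries}
We now describe the data structure for $P$ and its query algorithm. A query is a disk $D$,
and we write $N=P\cap D$. We build one structure for each of the three quadtrees and query
all three. Each returns a pair of $N$ or nothing, and we output a shortest returned pair.
Until Theorem~\ref{thm:main}, we fix one quadtree.

\subsection{General Strategy}
We look for a level $\lambda$ and a set $S\subseteq N$ of $O(\log n)$ \emph{exceptional}
points with two properties. Some two points of $N$ share a cell of level $\lambda$, and no
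two points of $N\setminus S$ share a cell of level $\lambda-1$.

The first property bounds the closest-pair distance by $\sqrt2\cdot2^\lambda$. The second
allows us to describe $N\setminus S$ by representatives. If a closest pair avoids $S$ and the
quadtree is the right one, the pair is among those stored for level $\lambda$. If the pair
has a point in $S$, we find it by inspecting the cells around that point.

\subsection{Data Structure}
Let $\lambda_1<\dots<\lambda_t$ be the levels that contain a branching cell, so that $t<n$.
The \emph{level tree} is a balanced binary tree with leaves $1,\dots,t$. Each node $v$
corresponds to an interval $[a,b]$ of indices. If $v$ is internal, its children correspond
to $[a,c]$ and $[c+1,b]$ for some $c$.

The \emph{base cells} of $v$ are the cells of level $\lambda_a-1$. A point of $P$ is
\emph{active} for $v$ if it lies in a branching cell whose level is in
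$[\lambda_a,\lambda_b+3]$. A point that is active for a node is also active for its parent.
Let $m_v$ be the number of base cells of $v$ that contain an active point.

\begin{lemma}\label{lem:count}
For any set of nodes with pairwise disjoint intervals, the sum of $m_v$ is at most $16n$.
\end{lemma}
\begin{proof}
Charge each base cell counted by $m_v$ to the smallest branching cell that properly
contains it. This cell has its level in $[\lambda_a,\lambda_b+3]$. Each of its four
children contains at most one base cell charged to it, because two such base cells would
lie in a smaller branching cell. Moreover, a level belongs to $[\lambda_a,\lambda_b+3]$ for
at most four of the given nodes. So each branching cell is charged at most $16$ times.
\end{proof}

We define sets $P_v\subseteq X_v\subseteq P$ from the top down. For the root, let $X_v=P$,
and note that all these points are active. For a node $v$ with parent $u$, let $X_v$ consist
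of the points of $P_u$ that are active for $v$. Let $P_v$ be a set of representatives of
$X_v$ on the grid of base cells of $v$. We use Lemma~\ref{lem:rep} if $v$ is internal and
Lemma~\ref{lem:rep2} if $v$ is a leaf. In both cases $|P_v|\le12m_v$.

Besides the structure of Lemma~\ref{lem:cell}, we store the following.
\begin{itemize}
\item Every node $v$ has a disk reporting structure on $X_v\setminus P_v$.
\item Every internal node $v$ has the structure of Lemma~\ref{lem:test} on the nonempty
sets $P_v\cap\tau$, where $\tau$ ranges over the cells of level $\lambda_c$. It also has a
nearest neighbor structure for each of these sets, accessible through a search tree on the
cells.
\item A leaf $v$ with index $e$ stores all pairs of $P_v$ that share a cell of level
$\lambda_e+3$. Such a cell consists of $256$ base cells, so it contributes $O(1)$ pairs. We
divide the pairs into $O(1)$ groups, each with at most one pair from every such cell. The
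segments of one group are pairwise disjoint, and we store them by
Lemma~\ref{lem:segments}.
\end{itemize}

\begin{lemma}\label{lem:space}
The data structure has size $O(n\log n)$.
\end{lemma}
\begin{proof}
The level tree has depth $O(\log n)$, so Lemma~\ref{lem:count} gives
$\sum_v|P_v|=O(n\log n)$. Also $\sum_v|X_v|\le n+2\sum_v|P_v|$. The structures in the first
two items are linear in these quantities. A leaf $v$ uses $O(m_v\log n)$ additional space,
and the sum of $m_v$ over the leaves is $O(n)$ by Lemma~\ref{lem:count}.
\end{proof}

\subsection{Query Algorithm}
\subsubsection{Finding the Level}
We walk down from the root of the level tree. At each node $v$, we report the points of
$X_v\setminus P_v$ in $D$ and declare them exceptional. If $v$ is internal, we then test
whether $D$ contains two points of $P_v$ in one cell of level $\lambda_c$. We go left if it
does, and right otherwise. Let $S_v$ be the set of points reported at $v$ and its ancestors.

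\begin{lemma}\label{lem:inv}
The following hold for every visited node $v$, with interval $[a,b]$.
\begin{enumerate}
\item[(i)] No two points of $N\setminus S_v$ share a base cell of $v$.
\item[(ii)] The points of $N\setminus S_v$ that are active for $v$ are exactly those of
$P_v\cap D$.
\item[(iii)] The disk $D$ is sparse for $X_v$ on the grid of base cells of $v$.
\item[(iv)] If $|N|\ge2$, then two points of $N$ share a cell of level $\lambda_b$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction along the path. Let $S'$ be the set of points reported before $v$ is
visited. It suffices for (i)--(iii) to prove two statements:
\begin{enumerate}
\item[(a)] no two points of $N\setminus S'$ share a base cell of $v$;
\item[(b)] $X_v\cap D$ is the set of points of $N\setminus S'$ that are active for $v$.
\end{enumerate}
Indeed, (a) and (b) imply (iii). They also imply (i) and (ii), since $S_v$ is obtained from
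$S'$ by adding $(X_v\setminus P_v)\cap D$.

At the root, (a) holds because no cell below level $\lambda_1$ is branching, and (b) is
immediate. Now let $v$ be a child of $u$, and let $a',c'$ be the first index and the
splitting index of $u$. Statement (b) follows from (ii) for $u$, because a point active for
$v$ is active for $u$.

If $v$ is the left child, it has the same base cells as $u$, and (a) is (i) for $u$. Suppose
that $v$ is the right child and that two points of $N\setminus S_u$ share a cell of level
$\lambda_{c'+1}-1$. Their smallest common cell is branching, so its level is at most
$\lambda_{c'}$. By (i) for $u$, its level is at least $\lambda_{a'}$. Thus both points are
active for $u$, and they lie in $P_u\cap D$ by (ii) for $u$. The test at $u$ would then have
sent us left. This proves (a).

Statement (iv) holds at the root, since a cell of level $\lambda_t$ contains $P$. A right
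turn does not change $b$. A left turn is taken only when (iv) holds for the left child.
\end{proof}

Let $v^*$ be the leaf that we reach, and let $e$ be its index. Put $\lambda=\lambda_e$ and
$S=S_{v^*}$. By (iii) and Lemmas~\ref{lem:rep} and~\ref{lem:rep2}, we report at most $18$
points at each internal node and $O(\log n)$ points at the leaf. Hence $|S|=O(\log n)$, and
the walk takes $O(\log^2n)$ time. If $|N|\ge2$, then by (iv) the closest-pair distance
$\delta$ of $N$ satisfies
\begin{equation}\label{eq:delta}
\delta\le\sqrt2\cdot2^\lambda.
\end{equation}

\subsubsection{Pairs without an Exceptional Point}
We query the $O(1)$ groups stored at $v^*$. In $O(\log^2n)$ time, this gives a shortest
stored pair contained in $D$, if there is one.

\begin{lemma}\label{lem:ordinary}
Let $\{p,q\}$ be a closest pair of $N$ with $p,q\notin S$. If some cell of side at most
$6\delta$ contains $p$ and $q$, then the pair is stored at $v^*$.
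\end{lemma}
\begin{proof}
By \eqref{eq:delta}, we have $6\delta<2^{\lambda+4}$. So the smallest cell containing $p$ and
$q$ has level at most $\lambda+3$. Its level is at least $\lambda$ by
Lemma~\ref{lem:inv}(i), and it is branching. Thus $p$ and $q$ are active for $v^*$, and they
belong to $P_{v^*}$ by Lemma~\ref{lem:inv}(ii). They share a cell of level $\lambda+3$, so
the pair is stored.
\end{proof}

\subsubsection{Pairs with an Exceptional Point}
Here we need the points of $N\setminus S$ in the cells around each exceptional point. These
points need not be active for $v^*$, so we may have to look for them higher up on the
search path.

\begin{lemma}\label{lem:lookup}
Given a cell $\tau$ of level $\lambda-1$, we can find the point of $N\setminus S$ in $\tau$,
or decide that there is none, in $O(\log n)$ time.
\end{lemma}
\begin{proof}
There is at most one such point by Lemma~\ref{lem:inv}(i). Apply Lemma~\ref{lem:cell}. If
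$\tau$ contains at most one point of $P$, we check that point directly. Otherwise the
compressed cell of $\tau$ has level $\lambda_i$ for some $i<e$.

Let $u$ be the lowest common ancestor of the leaves $i$ and $e$, with interval $[a,b]$ and
splitting index $c$. Then $a\le i\le c<e$, so the search visited $u$ and went right. We have
$\lambda_i\le\lambda_c\le\lambda-1$. Hence the cell $\tau'$ of level $\lambda_c$ that
contains the compressed cell satisfies $P\cap\tau'=P\cap\tau$.

Suppose that $q\in(N\setminus S)\cap\tau$. The point $q$ lies in a branching cell of level
$\lambda_i$, so it is active for $u$. Since $q\notin S_u$, Lemma~\ref{lem:inv}(ii) gives
$q\in P_u$. The search went right at $u$, so $q$ is the only point of $P_u\cap\tau'$ in $D$.
Therefore $q$ is the point of $P_u\cap\tau'$ nearest to the center of $D$. We find this
nearest point, if the set is nonempty, and check whether it lies in $D$ and outside $S$.
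Each of these steps takes $O(\log n)$ time.
\end{proof}

For each $s\in S$, we apply Lemma~\ref{lem:lookup} to the $7\times7$ block of cells of level
$\lambda-1$ centered at the cell of $s$. Let $W\subseteq N$ consist of $S$ and all points
found in this way. Since $|W|=O(\log n)$, we can compute $W$ and compare all its pairs in
$O(\log^2n)$ time.

\begin{lemma}\label{lem:exceptional}
If $\{p,q\}$ is a closest pair of $N$ and $p\in S$, then $q\in W$.
\end{lemma}
\begin{proof}
By \eqref{eq:delta}, we have $d(p,q)<3\cdot2^{\lambda-1}$, so $q$ lies in the block around
$p$. Either $q\in S$, or Lemma~\ref{lem:lookup} finds $q$.
\end{proof}

The structure for our quadtree returns the shorter of two pairs, where they exist: the pair
found at $v^*$, and a closest pair of $W$. Combining the three quadtrees gives our main
result.

\begin{theorem}\label{thm:main}
For any set $P$ of $n$ points in the plane, one can construct in polynomial time a data
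structure of size $O(n\log n)$ with the following property. Given any disk $D$, it returns a
closest pair of $P\cap D$, or reports that $|P\cap D|\le1$, in $O(\log^2n)$ time.
\end{theorem}
\begin{proof}
The size bound is Lemma~\ref{lem:space}, and each of the three stages of a query takes
$O(\log^2n)$ time. The constructions in Lemmas~\ref{lem:rep}, \ref{lem:rep2}
and~\ref{lem:test} take polynomial time.

Every returned pair consists of two distinct points of $N$. In particular, nothing is
returned if $|N|\le1$. Otherwise let $\{p,q\}$ be a closest pair of $N$, and consider the
quadtree that Lemma~\ref{lem:shift} provides for it. If neither point is exceptional for
this quadtree, the pair is stored at the leaf by Lemma~\ref{lem:ordinary}. If one of them is
exceptional, both lie in $W$ by Lemma~\ref{lem:exceptional}. In both cases, this quadtree
returns a pair at distance $d(p,q)$.
\end{proof}

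\subparagraph{Remark.} Our argument does not extend to halfspaces in $\mathbb R^3$, the
other natural case in which emptiness queries are known to take logarithmic time with
linear space. Place $m$ translates of a small regular $r$-gon far apart along a line
orthogonal to their planes. Then there are $r$ halfspaces that each contain one vertex of
every polygon and together contain all $mr$ vertices, so Lemma~\ref{lem:cover} fails. We
leave this case open, as well as the question of whether the logarithmic factors in
Theorem~\ref{thm:main} can be reduced.

\begin{thebibliography}{99}
\bibitem{ACFS13} M.~A. Abam, P.~Carmi, M.~Farshi, and M.~Smid. On the power of the
semi-separated pair decomposition. \emph{Computational Geometry}, 46, 2013.
\bibitem{AC09} P.~Afshani and T.~M. Chan. Optimal halfspace range reporting in three
dimensions. In \emph{Proc. SODA}, 2009.
\bibitem{AE99} P.~K. Agarwal and J.~Erickson. Geometric range searching and its relatives.
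In \emph{Advances in Discrete and Computational Geometry}. AMS, 1999.
\bibitem{AH} S.~Ashur and S.~Har-Peled. Local spanners revisited. Preprint, 2022.
\bibitem{BS19} S.~W. Bae and M.~Smid. Closest-pair queries in fat rectangles.
\emph{Computational Geometry}, 83, 2019.
\bibitem{C98} T.~M. Chan. Approximate nearest neighbor queries revisited. \emph{Discrete \&
Computational Geometry}, 20, 1998.
\bibitem{CRX20} T.~M. Chan, S.~Rahul, and J.~Xue. Range closest-pair search in higher
dimensions. \emph{Computational Geometry}, 91, 2020.
\bibitem{EGS89} H.~Edelsbrunner, L.~J. Guibas, and M.~Sharir. The upper envelope of
piecewise linear functions: algorithms and applications. \emph{Discrete \& Computational
Geometry}, 4, 1989.
\bibitem{E94} D.~Eppstein. Offline algorithms for dynamic minimum spanning tree problems.
\emph{Journal of Algorithms}, 17, 1994.
\bibitem{GJKS14} P.~Gupta, R.~Janardan, Y.~Kumar, and M.~Smid. Data structures for
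range-aggregate extent queries. \emph{Computational Geometry}, 47, 2014.
\bibitem{H11} S.~Har-Peled. \emph{Geometric Approximation Algorithms}. AMS, 2011.
\bibitem{K83} D.~Kirkpatrick. Optimal search in planar subdivisions. \emph{SIAM Journal on
Computing}, 12, 1983.
\bibitem{OA18} E.~Oh and H.-K. Ahn. Approximate range queries for clustering. In
\emph{Proc. SoCG}, 2018. arXiv:1803.03978.
\bibitem{PL04} E.~Papadopoulou and D.~T. Lee. The Hausdorff Voronoi diagram of polygonal
objects: a divide and conquer approach. \emph{International Journal of Computational
Geometry \& Applications}, 14, 2004.
\bibitem{SZS03} J.~Shan, D.~Zhang, and B.~Salzberg. On spatial-range closest-pair query. In
\emph{Proc. SSTD}, 2003.
\bibitem{SG07} R.~Sharathkumar and P.~Gupta. Range-aggregate proximity queries. Technical
report, IIIT Hyderabad, 2007.
\bibitem{T70} W.~T. Tutte. Toward a theory of crossing numbers. \emph{Journal of
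Combinatorial Theory}, 8, 1970.
\bibitem{XLJ20} J.~Xue, Y.~Li, and R.~Janardan. Approximate range closest-pair queries.
\emph{Computational Geometry}, 90, 2020.
\bibitem{XLRJ20} J.~Xue, Y.~Li, S.~Rahul, and R.~Janardan. Searching for the closest-pair
in a query translate. In \emph{Proc. SoCG}, 2019.
\bibitem{XLRJ22} J.~Xue, Y.~Li, S.~Rahul, and R.~Janardan. New bounds for range closest-pair
problems. \emph{Discrete \& Computational Geometry}, 68, 2022.
\end{thebibliography}
\end{document}
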